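\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rx}{\mathrm{x}}
\newcommand{\ry}{\mathrm{y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\out}{\mathrm{out}}
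\newcommand{\inn}{\mathrm{in}}
\newcommand{\oi}{\mathrm{out/in}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title{The massive Feynman propagator and the Hilbert transform in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of G\'erard and Wrochna: on a short-range
asymptotically Minkowski spacetime, the massive Klein-Gordon operator with
Feynman boundary conditions is invertible at every Sobolev order, and its
inverse has the wavefront set prescribed by Duistermaat and H\"ormander.
Positive and negative frequencies are separated by a Hilbert transform in the
time variable. An integration by parts then replaces the pseudodifferential
diagonalization of the evolution, and no Fredholm theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

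This paper gives a new proof of the main theorem of G\'erard and Wrochna
\cite{GW2}. We start with a description of the problem.

The Feynman inverse of the free Klein-Gordon operator
$P_\free=\p_t^2-\Delta_\rx+\mu^2$, $\mu>0$, sends positive frequencies to the
future and negative frequencies to the past. In terms of the retarded and
advanced inverses and of $D_t=\ii^{-1}\p_t$, it reads
\begin{equation}\label{e:flat}
G_\F=1_{\rr^+}(D_t)\,G_\ret+1_{\rr^-}(D_t)\,G_\adv .
\end{equation}
On a globally hyperbolic spacetime $(M,g)$ one still has $G_{\ret/\adv}$, but
no preferred splitting of frequencies. Duistermaat and H\"ormander \cite{DH}
performed the splitting microlocally. The result is a parametrix, determined up
to a smooth kernel by the condition
\begin{equation}\label{e:wf}
\WF'(G_\F)=\diag_{T^*M}\cup\{(\Phi_s(X),X):\ X\in\cN,\ s\leq 0\}.
\end{equation}
Here $\cN$ is the set of nonzero null covectors, $\Phi_s$ is the Hamilton flow
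of $p(x,\xi)=\xi\cdot g^{-1}(x)\xi$, and the zero section is removed from the
diagonal.

On asymptotically Minkowski spacetimes, an exact inverse is singled out by
boundary conditions at $t=\pm\infty$. G\'erard and Wrochna proved that this
boundary value problem is Fredholm \cite{GW1}, and then, adapting an argument of
Vasy \cite{Va}, that it is invertible and that \eqref{e:wf} holds \cite{GW2}.
Their proof rests on a diagonalization of the evolution to all orders in a
time-dependent pseudodifferential calculus, as does their proof that the in and
out vacua are Hadamard states \cite{GW3}. Other constructions of Feynman
inverses use radial point estimates \cite{Va,BDG,MV} or Mourre theory \cite{Ta}.

Derezi\'nski and Siemssen \cite{DS}, see also \cite[App.~A]{DG}, found an
elementary reason for the existence of the inverse: for the conserved charge, a
maximal uniformly positive subspace and a maximal uniformly negative subspace
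are always complementary. This argument works at the Sobolev order $m=-\frac12$
determined by the charge. By itself it gives neither the other orders nor
\eqref{e:wf}.

We obtain both from the observation that \eqref{e:flat} remains true modulo a
smooth kernel, in coordinates where the operator is $\p_t^2+a(t)$. Let $\cH$ be
the Hilbert transform in $t$, smoothed at frequencies below the mass. Its
commutator with $\p_t^2+a(t)$ has the kernel
\[
\kappa(t-s)\,\frac{a(t)-a(s)}{t-s},\qquad \kappa\in\mathcal S(\rr),
\]
which is smooth in $(t,s)$. A solution which is averaged in time becomes smooth
in space as well, because the equation trades $a(s)$ for $-\p_s^2$. So $\cH$
maps solutions to solutions, up to an error which is smooth and integrable in
time. Removing the error with $G_\adv$ or $G_\ret$ produces exactly the out and
in frequency splittings. This shows at once that they differ by a smoothing
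operator and that they have the right wavefront sets.

The reduction in Subsect.~\ref{s:model} is a variant of the one in
\cite{GW1,GW2}, and the positivity step in Lemma \ref{l:sum} is a form of the
argument of \cite{DS}. Gluing retarded and advanced inverses along the two
halves of $\cN$ goes back to \cite{DH}. Cutoffs in the time frequency are
classical on stationary spacetimes and also enter microlocal estimates such as
those of \cite{Am}; the kernel above is that of Calder\'on's commutator
\cite{Ca}. Our contribution is the use of $\cH$ in Subsect.~\ref{s:hilbert},
which we have not found in the literature. No result of \cite{GW1,GW2,DS} is
assumed. Besides basic functional analysis, we use only the four classical facts
listed in Subsect.~\ref{s:facts}.

\subsection{Klein-Gordon operators on asymptotically Minkowski spacetimes}
The setting is that of \cite{GW2}. Points of $M=\rr^{1+d}$ are written
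$x=(t,\rx)$, covectors $\xi=(\tau,k)$, and $\jap{x}=(1+|x|^2)^{1/2}$. Let
$S^{r}$ be the space of smooth functions on $M$ with
$\p^\alpha f=O(\jap{x}^{r-|\alpha|})$ for all $\alpha$, and let $\eta$ be the
Minkowski metric. We study $P=-\Box_g+V$, with $g$ Lorentzian and $V$ real,
under the hypotheses
\[
(\mathrm{aM})\quad
\begin{array}{l}
g-\eta\in S^{-\delta}\ \text{ and }\ V-\mu^2\in S^{-\delta},
  \text{ where }\delta>1,\ \mu>0,\\[1mm]
(M,g)\text{ is globally hyperbolic},\\[1mm]
\text{there is }\tilde t\text{ with timelike gradient and }
  \tilde t-t\in S^{1-\delta'},\ \delta'>0.
\end{array}
\]
As in \cite{GW2}, the time function is normalized so that
\[
\tilde t-t\in C_0^\infty(M),\qquad \Sigma:=\{\tilde t=0\}=\{t=0\}\cong\rr^d .
\]
To achieve this, replace $\tilde t$ by $t+\theta(x/R)(\tilde t-t)$, where
$\theta\in C_0^\infty(M)$ equals $1$ on the unit ball and $R$ is large. For
$|x|\geq R$ the new differential is $dt+O(R^{-\delta'})$, hence timelike. Then
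shift $t$ and $\tilde t$ by a large constant.

\subsection{The Feynman inverse of $P$}

\subsubsection{Hilbert spaces}
The vector field $v=g^{-1}d\tilde t/(d\tilde t\cdot g^{-1}d\tilde t)$ is bounded
and satisfies $d\tilde t(v)=1$. Its flow $\phi_t$ therefore defines a
diffeomorphism $\chi(t,\rx)=\phi_t(0,\rx)$ from $\rr\times\Sigma$ to $M$, with
\[
\tilde t\circ\chi=t,\qquad \chi^*g=-c^2(t,\rx)dt^2+h(t,\rx)d\rx^2 .
\]
Set $\epsilon=(-\Delta_\rx+\mu^2)^{1/2}$. We norm $H^m=H^m(\rr^d)$ by
$\|\epsilon^m\varphi\|_{L^2}$ and put $\cE^m=H^{m+1}\oplus H^m$. For $m\in\rr$
and a fixed $\gamma>\frac12$, let
\begin{align*}
\cY^m&=\{f\in\cD'(M):\ \chi^*f\in\jap{t}^{-\gamma}L^2(\rr;H^m)\},\\
\cX^m&=\{u\in\cD'(M):\ \chi^*u\in C^0(\rr;H^{m+1})\cap C^1(\rr;H^m),\
  Pu\in\cY^m\}.
\end{align*}
The first space carries its natural norm, and the second the norm
$\|\varrho_0u\|_{\cE^m}+\|Pu\|_{\cY^m}$. Here
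$\varrho_su=(u,\ii^{-1}\p_nu)|_{\Sigma_s}$, where $\Sigma_s=\{\tilde t=s\}$ and
$n$ is the future unit normal. The upper bound on $\gamma$ imposed in
\cite{GW2} will not be needed.

\subsubsection{Feynman boundary conditions}
The free evolution of Cauchy data is the group $\e^{\ii tH_\free}$, which is
unitary on each $\cE^m$. Its generator, the sign of the generator, and the
spectral projections on $\rr^\pm$ are
\[
H_\free=\begin{pmatrix}0&1\\ \epsilon^2&0\end{pmatrix},\qquad
j=\begin{pmatrix}0&\epsilon^{-1}\\ \epsilon&0\end{pmatrix},\qquad
c^\pm_\free=\tfrac12(1\pm j).
\]
The boundary conditions define the space
\[
\cX^m_\F=\{u\in\cX^m:\ \lim_{t\to\mp\infty}c^\pm_\free\varrho_tu=0
\text{ in }\cE^m\}.
\]
For large $|t|$, one may identify $\Sigma_t$ with $\rr^d$ either through $\chi$
or through the Cartesian coordinates of $M$. Lemma \ref{l:scat} shows that both
choices give the same space.

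\begin{theorem}[G\'erard--Wrochna]\label{t:main}
Under $(\mathrm{aM})$, the operator $P:\cX^m_\F\to\cY^m$ has a bounded inverse
$G_\F$ for every $m\in\rr$, and $G_\F$ satisfies \eqref{e:wf}.
\end{theorem}

\subsection{Classical facts}\label{s:facts}
In (F1) and (F2), $a(t)$ is a second order differential operator on $\rr^d$
with real principal symbol $\geq C^{-1}|k|^2$, whose coefficients are bounded on
$\rr^{1+d}$ together with all their derivatives. The sign $\simeq$ denotes
equivalence up to constants independent of time.

\begin{enumerate}
\item[(F1)] For $f\in L^1_{\rm loc}(\rr;H^m)$ and Cauchy data in $\cE^m$ at any
given time, the equation $(\p_t^2+a(t))u=f$ has a unique solution in
$C^0(\rr;H^{m+1})\cap C^1(\rr;H^m)$ \cite[Sect.~23.2]{H3}.

\item[(F2)] (Elliptic estimates.) If $a(t)$ is symmetric and $a(t)\geq C^{-1}$
on $L^2$, then $a(t):H^{m+2}\to H^m$ is invertible, uniformly in $t$, and
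$(a(t)\varphi|\varphi)\simeq\|\varphi\|^2_{H^1}$.

\item[(F3)] Let $\cC$ be the set of pairs $(X,X')\in\cN\times\cN$ on a common
orbit of $\Phi_s$, and let $t,t'$ be the values of a time function at their base
points. On a globally hyperbolic spacetime,
\[
\WF'(G_{\ret/\adv})=\diag_{T^*M}\cup\big(\cC\cap\{\pm(t-t')\geq0\}\big)
\]
and $\WF'(G_\ret-G_\adv)\subset\cC$; see \cite[Thm.~6.5.3]{DH} and also
\cite[Thm.~A.5]{Sa}.

\item[(F4)] If $u_1,u_2$ are distributions on $\rr^N$, one of them compactly
supported, then each point of $\WF(u_1*u_2)$ has the form $(z_1+z_2,\zeta)$ with
$(z_i,\zeta)\in\WF(u_i)$ \cite[Sect.~8.2]{H1}.
\end{enumerate}

\section{Proof of Thm.~\ref{t:main}}

Subsects.~\ref{s:model}--\ref{s:scat} express the boundary conditions in terms
of scattering data. The main step is in Subsect.~\ref{s:hilbert}, and the two
assertions of the theorem are deduced in Subsects.~\ref{s:inv} and \ref{s:wf}.
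The labels out and in refer to $t\to+\infty$ and $t\to-\infty$.

\subsection{The model operator}\label{s:model}
Let $\cA$ be the algebra of smooth functions on $\rr^{1+d}$ such that
\[
\p^\alpha f=O(\jap{\rx}^{1-\delta}),\qquad
\p^\alpha\p_tf=O(\jap{t}^{-\delta})\qquad\text{for all }\alpha .
\]

\begin{lemma}\label{l:geom}
The components of $\chi-\id$ and of $\chi^*g-\eta$ belong to $\cA$. The
functions $c-1$, $\chi^*V-\mu^2$ and all their derivatives are
$O(\jap{x}^{-\delta})$. Finally $c^{-1}$, $h^{-1}$ and $(d\chi)^{-1}$ are
bounded.
\end{lemma}

\begin{proof}
The components of $w=v-\p_t$ are in $S^{-\delta}$, and
\begin{equation}\label{e:flow}
\chi(t,\rx)-(t,\rx)=\int_0^tw(\chi(s,\rx))\,ds .
\end{equation}
Since $\tilde t-t$ is bounded, any function in $S^{-\delta}$ is
$O(\jap{s}^{-\delta})$ at $\chi(s,\rx)$, and this bound is integrable in $s$.
Hence $\chi-\id$ is bounded. So are its derivatives, by Gronwall's lemma and
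induction for those in $\rx$, and by $\p_t\chi=v\circ\chi$ for the others. It
follows that $\p^\alpha\chi^*f=O(\jap{x}^{-\delta})$ for $f\in S^{-\delta}$.
Applying this to $w$ in \eqref{e:flow}, and then to $g-\eta$, $V-\mu^2$ and
$(-g(v,v))^{1/2}-1$, gives the first two assertions.

The determinant $\det d\chi(0,\rx)$ never vanishes and equals $1$ for large
$\rx$. By Liouville's formula, $\det d\chi(t,\rx)$ differs from it by the factor
$\exp\int_0^t(\operatorname{div}w)\circ\chi\,ds$. Thus $|\det d\chi|$ and
$c^2\det h=|\det\chi^*g|$ are bounded away from $0$. As $d\chi$, $c$ and $h$ are
bounded, the last assertion follows.
\end{proof}

In particular each $\Sigma_t$ is a Cauchy surface. Put
$\omega=c^{-1/2}(\det h)^{1/4}$, so that $\omega-1\in\cA$, and set
$\tilde u=\omega\chi^*u$. A direct computation gives
$\omega c^2\chi^*(Pu)=\tilde P\tilde u$, where
\[
\tilde P=\p_t^2+a(t),\qquad
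a(t)=-\omega^{-1}\p_i\,\omega^2c^2h^{il}\,\p_l\,\omega^{-1}
 +\big(c^2\chi^*V-\omega^{-1}(\p_t^2\omega)\big).
\]
The operator $a(t)$ is of the type described in Subsect.~\ref{s:facts} and is
symmetric on $L^2(\rr^d,d\rx)$. The coefficients of $a'(t)$ are
$O(\jap{t}^{-\delta})$, with all their derivatives. The first term of $a(t)$ is
nonnegative and the second is $\mu^2+O(\jap{t}^{-\delta})$. We can therefore fix
a real $\lambda\in C_0^\infty(\rr)$ such that
\[
b(t):=a(t)+\lambda(t)\geq\mu^2/2\qquad\text{for all }t .
\]
The Cauchy data for $\tilde P$ are
$\tilde\varrho_t\tilde u=(\tilde u(t),D_t\tilde u(t))$.

\subsection{The Cauchy evolution}
Let $\Sol^m$ be the Hilbert space of solutions of $\tilde Pu=0$ with data in
$\cE^m$, normed by $\|u\|_m=\|\tilde\varrho_0u\|_{\cE^m}$. The intersection
$\Sol^\infty$ of these spaces is dense in each of them.

\begin{lemma}\label{l:energy}
For each $m\in\rr$ one has $\|\tilde\varrho_tu\|_{\cE^m}\simeq\|u\|_m$ on
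$\Sol^m$.
\end{lemma}

\begin{proof}
Let $m\in\mathbb Z$ and $u\in\Sol^\infty$. By (F2),
\[
e(t):=(b^m\p_tu|\p_tu)+(b^{m+1}u|u)\simeq\|\tilde\varrho_tu\|^2_{\cE^m}.
\]
Since $\p_t^2u+bu=\lambda u$, we have
\[
e'=((b^m)'\p_tu|\p_tu)+((b^{m+1})'u|u)+2\lambda\operatorname{Re}(b^mu|\p_tu).
\]
The Leibniz rule and $(b^{-1})'=-b^{-1}b'b^{-1}$ show that
$(b^l)':H^l\to H^{-l}$ has norm $O(\jap{t}^{-\delta})$ for all $l\in\mathbb Z$.
Hence $|e'|\leq C\jap{t}^{-\delta}e$. By Gronwall's lemma, the evolution between
any two times is uniformly bounded on $\cE^m$. Interpolation extends this to
real $m$.
\end{proof}

Let $E(s)\varphi$ be the solution of $\tilde Pu=0$ with $u(s)=0$ and
$\p_tu(s)=\varphi$. For $f\in L^1(\rr;H^m)$, Duhamel's formula defines two
solutions of $\tilde Pu=f$:
\[
G_\ret f(t)=\int_{-\infty}^t(E(s)f(s))(t)\,ds,\qquad
G_\adv f(t)=-\int_t^{+\infty}(E(s)f(s))(t)\,ds .
\]
By Lemma \ref{l:energy},
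\begin{equation}\label{e:duh}
\|\tilde\varrho_tG_\ret f\|_{\cE^m}\leq C\int_{-\infty}^t\|f\|_{H^m}ds,\qquad
\|\tilde\varrho_tG_\adv f\|_{\cE^m}\leq C\int_t^{+\infty}\|f\|_{H^m}ds,
\end{equation}
and $G:=G_\ret-G_\adv$ is bounded from $L^1(\rr;H^m)$ to $\Sol^m$. Note that
$\jap{t}^{-\gamma}L^2(\rr;H^m)$ embeds continuously in $L^1(\rr;H^m)$.

\subsection{Scattering data}\label{s:scat}
Let $\cB$ be the Fr\'echet space of smooth functions on $\rr^{1+d}$ with
$\sup_t\|\p^\alpha u(t)\|_{L^2}<\infty$ for all $\alpha\in\mathbb N^{1+d}$.
Lemma \ref{l:energy} and the equation give $\Sol^\infty\subset\cB$. A \emph{free
wave} is a solution of $P_\free u=0$ in $\cB$. We write $u_1\sim_\oi u_2$ if
$\|\p^\alpha(u_1-u_2)(t)\|_{L^2}\to0$ as $t\to\pm\infty$, for all $\alpha$.

\begin{lemma}\label{l:scat}
\leavevmode
\begin{enumerate}
\item For $\tilde u\in\Sol^\infty$ there are free waves $u_\oi$ with
$\tilde u\sim_\oi u_\oi$.
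\item For $\tilde u\in\Sol^m$, the limits
$W_\oi\tilde u=\lim_{t\to\pm\infty}\e^{-\ii tH_\free}\tilde\varrho_t\tilde u$
exist in $\cE^m$, and $\|W_\oi\tilde u\|_{\cE^m}\simeq\|\tilde u\|_m$.
\item For $u\in\cX^m$, one has $\varrho_tu-\tilde\varrho_t\tilde u\to0$ in
$\cE^m$ as $|t|\to\infty$, with either identification of $\Sigma_t$ with
$\rr^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $t\to+\infty$; the other case is identical. For large $t$, the map
$\chi$ preserves $t$. By Lemma \ref{l:geom} it induces diffeomorphisms of
$\rr^d$ which, like their inverses, have uniformly bounded derivatives of every
positive order.

(1) Write $\tilde u=\omega\chi^*u$. For large $t$, the function $u$ obeys the
bounds defining $\cB$ in Cartesian coordinates. So all derivatives of
$P_\free u=(P_\free-P)u$ are $O(t^{-\delta})$ in $L^2$, and Duhamel's formula
for $P_\free$ gives a free wave $u_\out$ with $u\sim_\out u_\out$. We claim that
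also
\begin{equation}\label{e:three}
\chi^*u\sim_\out u_\out,\qquad \tilde u\sim_\out u_\out .
\end{equation}
It suffices to show that $\chi^*u_\out-u_\out$ and $(\omega-1)\chi^*u_\out$ are
$\sim_\out0$. Since $\chi-\id$ and $\omega-1$ are in $\cA$, the mean value
theorem bounds any derivative of these two functions by
\[
C\jap{\rx}^{1-\delta}\sum_{|\beta|\leq N}\ \sup_{|\ry-\rx|\leq C}
|\p^\beta u_\out(t,\ry)|
\]
for some $N$. By Sobolev's inequality on balls, the $L^2$ norm of this
expression is at most a finite sum of terms
$C\|\jap{\rx}^{1-\delta}\p^\beta u_\out(t)\|_{L^2}$. These tend to $0$: indeed
$\p^\beta u_\out(t)\to0$ weakly in $H^1$ by the Riemann-Lebesgue lemma, and
$\jap{\rx}^{1-\delta}:H^1\to L^2$ is compact.

(2) For $\tilde u\in\Sol^\infty$ the limit is the Cauchy data of $u_\out$ at
$t=0$. The rest follows from Lemma \ref{l:energy} and density.

(3) If $\tilde u\in\Sol^\infty$, the claim follows from $u\sim_\out u_\out$ and
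\eqref{e:three}, because in both coordinate systems the coefficients of
$\p_n-\p_t$ are $O(t^{-\delta})$ with all derivatives. In general
$\varrho_tu=Z(t)\tilde\varrho_t\tilde u$, where $Z(t)$ is made of
multiplications and possibly the above change of variables, and is uniformly
bounded on $\cE^m$. The claim thus extends by density to $\tilde u\in\Sol^m$. It
then holds for all $u\in\cX^m$, by \eqref{e:duh} and because
$\tilde u-G_\adv\tilde P\tilde u\in\Sol^m$.
\end{proof}

The map $u\mapsto\tilde u$ identifies $\cX^m$ and, by (3), $\cX^m_\F$ with the
spaces defined in the same way from $\tilde P$ and $\tilde\varrho_t$.
Multiplication by the smooth positive functions $\omega$ and $c$ does not affect
wavefront sets. So it is enough to prove the theorem for $\tilde P$, and
\emph{from now on we drop the tildes}.

Any $u\in\cX^m$ with $Pu=f$ can be written as
\[
u=G_\adv f+w=G_\ret f+(w-Gf),\qquad w\in\Sol^m .
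\]
By \eqref{e:duh} and Lemma \ref{l:scat}(2),
\begin{equation}\label{e:bc}
u\in\cX^m_\F\iff c^-_\free W_\out w=0\ \text{ and }\ c^+_\free W_\inn(w-Gf)=0 .
\end{equation}

\subsection{The Hilbert transform in time}\label{s:hilbert}
Fix an odd function $\psi\in C^\infty(\rr)$ with $\psi(\tau)=1$ for
$\tau\geq\mu$, and set $\cH=\psi(D_t)$. Since $\psi'\in C_0^\infty(\rr)$ is
even, $\cH$ is the convolution with $\mathrm{p.v.}\,\kappa(s)/s$, where
$\kappa(s)=\frac{\ii}{2\pi}\int\e^{\ii s\tau}\psi'(\tau)d\tau$ is an even
Schwartz function:
\[
\cH u(t)=\int_0^{+\infty}\kappa(s)\,\frac{u(t-s)-u(t+s)}{s}\,ds .
\]
This operator commutes with derivatives. By the mean value theorem and dominated
convergence, it maps $\cB$ to itself and preserves the relations $\sim_\oi$ on
$\cB$. Since $\epsilon\geq\mu$, we have
$\cH\e^{\pm\ii t\epsilon}\varphi=\pm\e^{\pm\ii t\epsilon}\varphi$. In other
words, \emph{$\cH$ acts on the Cauchy data of free waves as $j$}.

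We will also use the truncation $\cH_0$, the convolution in $t$ with
$\ell=\mathrm{p.v.}\,\theta(s)\kappa(s)/s$, where $\theta\in C_0^\infty(\rr)$
equals $1$ near $0$. It acts continuously on $\cD'(\rr^{1+d})$, and $\cH-\cH_0$
is the convolution in $t$ with a Schwartz function.

The next lemma says that time averages of solutions are smooth.

\begin{lemma}\label{l:avg}
Let $\nu\geq0$ and $r\in\rr$. Let $K(t,s)$ be a smooth family of operators such
that, for all $\beta\in\mathbb N^2$, $m\in\rr$ and $N\in\mathbb N$,
\[
\|\p_{t,s}^\beta K(t,s)\|_{H^{m+r}\to H^m}\leq C_{\beta,m,N}
\jap{t}^{-\nu}\jap{t-s}^{-N}.
\]
Then $Ku(t)=\int K(t,s)u(s)ds$ satisfies, for all $\alpha\in\mathbb N^{1+d}$ and
$m\in\rr$,
\[
\|\p^\alpha Ku(t)\|_{L^2}\leq C_{\alpha,m}\jap{t}^{-\nu}\|u\|_m,\qquad
u\in\Sol^\infty .
\]
\end{lemma}

\begin{proof}
The equation reads $u(s)=b(s)^{-1}(\lambda(s)-\p_s^2)u(s)$. Integrating by parts
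twice, we may replace $K(t,s)$ by
\[
(\lambda(s)-\p_s^2)\big(K(t,s)b(s)^{-1}\big)
\]
without changing $Ku$. All derivatives of $b(s)^{-1}$ are uniformly bounded from
$H^m$ to $H^{m+2}$, so the new family satisfies the hypothesis with $r-2$ in
place of $r$. By iteration we may take $r$ as negative as we wish. It remains to
differentiate under the integral and use $\|u(s)\|_{H^{m+1}}\leq C\|u\|_m$.
\end{proof}

We call an operator \emph{smoothing} if it is bounded from $\Sol^m$ to
$\Sol^{m'}$ for all $m,m'$. Such an operator is continuous from $\Sol^m$ to
$\cB$.

\begin{proposition}\label{p:J}
There are operators $J_\out$, $J_\inn$, bounded on every $\Sol^m$, such that:
\begin{enumerate}
\item $W_\oi J_\oi=jW_\oi$ and $J_\oi^2=1$;
\item $J_\out-J_\inn$ is smoothing;
\item $J_\out-\cH_0$ is continuous from $\Sol^m$ to $\cB$ for every $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u\in\Sol^\infty$. Then $P\cH u=[a,\cH]u=Ku$, with
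\[
K(t,s)=\kappa(t-s)\frac{a(t)-a(s)}{t-s}
=\kappa(t-s)\int_0^1a'(t+\sigma(s-t))\,d\sigma .
\]
As $\jap{t+\sigma(s-t)}^{-\delta}\leq C\jap{t}^{-\delta}\jap{t-s}^{\delta}$,
Lemma \ref{l:avg} applies with $r=2$ and $\nu=\delta>1$. Combine it with
\eqref{e:duh}, using the equation for the higher time derivatives. We find that
every seminorm of $G_{\adv/\ret}Ku$ in $\cB$ is at most $C_m\|u\|_m$, whatever
$m$, and that $G_{\adv/\ret}Ku\sim_\oi0$. Define
\[
J_\out u=\cH u-G_\adv Ku,\qquad J_\inn u=\cH u-G_\ret Ku .
\]
These functions lie in $\Sol^\infty$, and
\[
J_\oi u\sim_\oi\cH u\sim_\oi\cH u_\oi .
\]
Hence $W_\oi J_\oi u=jW_\oi u$. Since $j$ is a unitary involution of $\cE^m$,
Lemma \ref{l:scat}(2) shows that $J_\oi$ extends to a bounded involution of each
$\Sol^m$. This proves (1). Assertions (2) and (3) follow by density from the
identities
\[
J_\out-J_\inn=GK,\qquad J_\out-\cH_0=(\cH-\cH_0)-G_\adv K,
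\]
where $\cH-\cH_0$ is estimated by Lemma \ref{l:avg} with $r=\nu=0$.
\end{proof}

\subsection{Invertibility of $P$}\label{s:inv}

\begin{lemma}\label{l:sum}
The operator $T=J_\out+J_\inn$ is boundedly invertible on every $\Sol^m$, and
$T^{-1}-\frac12J_\out$ is smoothing.
\end{lemma}

\begin{proof}
The form $q_0(\varphi,\varphi')=(\varphi_0|\varphi_1')+(\varphi_1|\varphi_0')$
is bounded and nondegenerate on $\cE^{-1/2}$, and
$q_0(\varphi,j\varphi)=\|\varphi\|^2_{\cE^{-1/2}}$. It is preserved by the free
evolution and, since $a(t)$ is symmetric, by that of $P$. So the charge
$q(u,u')=q_0(\varrho_tu,\varrho_tu')$ on $\Sol^{-1/2}$ is independent of $t$ and
equals $q_0(W_\oi u,W_\oi u')$. Therefore
\[
q(u,Tu)=\|W_\out u\|^2_{\cE^{-1/2}}+\|W_\inn u\|^2_{\cE^{-1/2}}
\geq C^{-1}\|u\|^2_{-1/2}.
\]
By the Lax-Milgram lemma, $T$ is invertible on $\Sol^{-1/2}$.

Next, $T=2J_\out(1-R)$, where $R=\frac12J_\out(J_\out-J_\inn)$ is smoothing. Let
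$Q$ be the inverse of $1-R$ on $\Sol^{-1/2}$. Then $R+RQR$ is smoothing, and
$1+R+RQR$ is a two-sided inverse of $1-R$ on every $\Sol^m$.
\end{proof}

By Proposition \ref{p:J}(1) and the injectivity of $W_\oi$, the conditions
\eqref{e:bc} read
\begin{equation}\label{e:bcJ}
J_\out w=w,\qquad J_\inn(w-Gf)=-(w-Gf).
\end{equation}
Adding them gives $Tw=(1+J_\inn)Gf$, so there is at most one solution $w$. Set
\[
\Lambda=(1+J_\out)T^{-1},\qquad\text{so that}\qquad
\Lambda-1=(1-J_\inn)T^{-1}.
\]
Since $J_\oi^2=1$, we have $J_\out\Lambda=\Lambda$ and
$J_\inn(\Lambda-1)=-(\Lambda-1)$. Thus $w=\Lambda Gf$ solves \eqref{e:bcJ}. We
have shown that $P:\cX^m_\F\to\cY^m$ is bijective, with inverse
\begin{equation}\label{e:GF}
G_\F=G_\adv+\Lambda G .
\end{equation}
This inverse is bounded because
$\|\varrho_0G_\F f\|_{\cE^m}\leq C\|f\|_{L^1(\rr;H^m)}\leq C'\|f\|_{\cY^m}$.
\qed

\subsection{The wavefront set of $G_\F$}\label{s:wf}
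Put $\Pi^\pm=\frac12(1\pm\cH_0)$. By Lemma \ref{l:sum}, the operator
$\Lambda-\frac12(1+J_\out)$ is smoothing. By Proposition \ref{p:J}(3),
$L=\Lambda-\Pi^+$ is then continuous from every $\Sol^m$ to $\cB$.

The kernel of $LG$ is $(LE(t')\delta_{\rx'})(x)$, where $\delta_{\rx'}$ is the
Dirac mass at $\rx'$. By the evolution equation, each derivative of
$E(t')\delta_{\rx'}$ in $(t',\rx')$ costs finitely many Sobolev orders. So for
every $N$, the map $(t',\rx')\mapsto E(t')\delta_{\rx'}$ is $C^N$ with values in
some $\Sol^m$, and the kernel of $LG$ is smooth. Thus \eqref{e:GF} gives, modulo
smooth kernels,
\begin{equation}\label{e:param}
G_\F\equiv\Pi^+G_\ret+\Pi^-G_\adv=G_\adv+\Pi^+G=G_\ret-\Pi^-G .
\end{equation}
This is the announced analogue of \eqref{e:flat}.

In the present coordinates $p=-c^{-2}\tau^2+k\cdot h^{-1}k$, so $\tau\neq0$ on
$\cN$. Hence $\cC$ is the disjoint union of the sets
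$\cC^\pm=\cC\cap\{\pm\tau>0\}$. The distribution $\delta_0\pm\ell$ on $\rr$ is
smooth away from $0$, and its Fourier transform differs from $1\pm\psi$ by a
Schwartz function. Its wavefront set therefore lies in
$\{0\}\times\{\pm\tau>0\}$.

The kernel of $\Pi^\pm G$ is the convolution of the kernel of $G$ with
$\frac12(\delta_0\pm\ell)(t)\otimes\delta_0(\rx,x')$. A covector in the
wavefront set of this last distribution either has $\tau=0$, or lies over the
origin and has $\pm\tau>0$. Since $\WF'(G)\subset\cC$, fact (F4) yields
\[
\WF'(\Pi^\pm G)\subset\cC^\pm .
\]
By \eqref{e:param}, $\WF'(G_\F)$ agrees with $\WF'(G_\adv)$ outside $\cC^+$, and
with $\WF'(G_\ret)$ outside $\cC^-$. As $\cC^+\cap\cC^-=\emptyset$, fact (F3)
gives the equality
\[
\WF'(G_\F)=\diag_{T^*M}\cup\big(\cC^+\cap\{t\geq t'\}\big)
\cup\big(\cC^-\cap\{t\leq t'\}\big).
\]
Along $\Phi_s$ we have $dt/ds=-2c^{-2}\tau$, so the last two sets together
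consist exactly of the pairs $(\Phi_s(X),X)$ with $X\in\cN$ and $s\leq0$. This
is \eqref{e:wf}, and Thm.~\ref{t:main} is proved. \qed

\end{document}
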